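\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Chord-arc curves and the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a complete doubling space, the weak $1$-Poincar\'e inequality is known to be equivalent to the existence of Semmes pencils of curves. The curves in these pencils are controlled at one scale only. We obtain control at all scales, with the same Riesz kernel bound. The curves can always be taken Ahlfors regular up to a factor $\log^{1+\epsilon}$. If the measure has lower dimension greater than one, they can be taken chord-arc up to a power of the logarithm. In dimension one, no uniform modulus of injectivity is possible.

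For $p>1$ there is no loss: the weak $p$-Poincar\'e inequality is equivalent to the existence of $p$-pencils of uniformly bi-Lipschitz arcs. Under the $1$-Poincar\'e inequality, their distortion is at most $\exp(C/(p-1))$ as $p\to1$, and this rate is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,d)$ is a complete metric space with a doubling Borel measure $\mu$. For $1\le p<\infty$, the space supports the \emph{weak $p$-Poincar\'e inequality} if there are $C,\lambda\ge1$ such that
\begin{equation}\label{PI}
\fint_B|u-u_B|\,d\mu\le C\diam(B)\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
whenever $B$ is a ball and $g$ is an upper gradient of a locally integrable function $u$. This inequality says that $X$ contains many short curves. We ask how regular these curves can be taken to be. The following notion is, for $p=1$, due to Semmes \cite{Se}. We write $\Theta(x,r)=\mu(B(x,r))/r$.

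\begin{definition}[$p$-pencils]
A \emph{$p$-pencil} joining distinct points $s,t\in X$, with constant $C_0\ge1$, is a probability measure $\alpha$ on curves from $s$ to $t$ of length less than $C_0d(s,t)$, such that
\begin{multline}\label{pencil}
\int\!\!\int_\gamma g\;d\alpha(\gamma)\le C_0\,d(s,t)^{1-1/p}\\
\times\Big(\int_{B(s,C_0d(s,t))}\frac{g(y)^p}{\Theta(s,d(s,y))}+\frac{g(y)^p}{\Theta(t,d(t,y))}\,d\mu(y)\Big)^{1/p}
\end{multline}
for all Borel functions $g\ge0$. The space \emph{admits $p$-pencils} if all pairs of distinct points are joined by $p$-pencils with a common constant.
\end{definition}

Semmes used $1$-pencils to prove the $1$-Poincar\'e inequality. The converse was established by F\"assler and Orponen \cite{FO} and by Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam \cite{DEKS}: \emph{a complete doubling space satisfies \eqref{PI} with $p=1$ if and only if it admits $1$-pencils}. See \cite{APS,Ca} for recent accounts. For $p>1$, the analogous statement follows from Keith's modulus estimate \cite{Ke} and duality \cite{ADS}.

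These theorems bound the total length of the curves, and say nothing about their shape below the scale $d(s,t)$. The standard pencils in $\R^n$, in contrast, consist of uniformly bi-Lipschitz arcs. Our main result recovers much of this regularity.

\begin{thm}\label{main}
Let $(X,d,\mu)$ be complete and doubling.
\begin{itemize}
\item[(a)] Let $0<\epsilon\le1$. Then $X$ satisfies \eqref{PI} with $p=1$ if and only if it admits $1$-pencils all of whose curves satisfy
\begin{equation}\label{regular}
\ell(\gamma\cap B(z,r))\le Cr\log^{1+\epsilon}\Big(e+\frac{d(s,t)}{r}\Big),\qquad z\in X,\ r>0.
\end{equation}
\item[(b)] Suppose in addition that, for some $D>1$,
\begin{equation}\label{lowerdim}
\mu(B(x,r))\le C(r/R)^D\mu(B(x,R)),\qquad x\in X,\ 0<r\le R\le\diam X.
\end{equation}
Then $X$ satisfies \eqref{PI} with $p=1$ if and only if it admits $1$-pencils all of whose curves are arcs satisfying
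\begin{equation}\label{almost}
\ell(\gamma[x,y])\le Cd(x,y)\log^{\kappa}\Big(e+\frac{d(s,t)}{d(x,y)}\Big),\qquad x,y\in\gamma.
\end{equation}
\end{itemize}
The constants $C_0$, $C$ and $\kappa$ depend only on the constants in the hypotheses.
\end{thm}

The conclusion of (b) holds in particular in all complete Ahlfors regular spaces, since in the $1$-regular case a single shortest path is a pencil.

An arc $\gamma$ is \emph{$L$-chord-arc} if $\ell(\gamma[x,y])\le Ld(x,y)$ for all $x,y\in\gamma$. Equivalently, its arc length parametrisation is $L$-bi-Lipschitz. For $p>1$, both the logarithm and the hypothesis \eqref{lowerdim} disappear.

\begin{thm}\label{mainp}
Let $(X,d,\mu)$ be complete and doubling, and let $1<p<\infty$. Then $X$ satisfies \eqref{PI} if and only if, for some $L$, it admits $p$-pencils of $L$-chord-arc curves. The statement is quantitative. If $X$ supports the weak $1$-Poincar\'e inequality and $1<p\le2$, one can take $L=\exp(C/(p-1))$, with $C$ and $C_0$ independent of $p$.
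\end{thm}

One would like Theorem \ref{mainp} to hold also for $p=1$. The next theorem shows that it does not. It also shows that the condition $D>1$ and the rate $\exp(C/(p-1))$ are optimal.

\begin{thm}\label{sharp}
There is a family of compact geodesic spaces which are doubling, and satisfy \eqref{PI} with $p=1$ and \eqref{lowerdim} with $D=1$, all with absolute constants, such that the following hold.
\begin{itemize}
\item[(a)] Let $\Xi\colon[0,\infty)\to[0,\infty)$ satisfy $\Xi(r)\to0$ as $r\to0$. In some space of the family, there are two points at distance $2$ which are not joined by any $1$-pencil of arcs satisfying $\diam\gamma[x,y]\le\Xi(d(x,y))$ for all $x,y\in\gamma$.
\item[(b)] Let $1<p\le4/3$. In some space of the family, there are two points which are not joined by any $p$-pencil of $L$-chord-arc curves with $L<2^{1/(p-1)-2}$.
\end{itemize}
In both statements, the constant of the pencil is arbitrary.
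\end{thm}

We do not know whether the logarithms in \eqref{regular} and \eqref{almost} can be removed.

\begin{remark}
Pencils with additional geometric properties are used as a hypothesis in \cite{KLS}. There are also several known ways to straighten a single curve: into a quasi-arc \cite{Ma}, into a bi-Lipschitz arc \cite{HVZ}, or, if it is closed, into a sum of curves with linear growth \cite{CGHS,HS}. These procedures control the position or the total length of the new curves. They do not control the integral of a given rough function, and so they do not preserve \eqref{pencil}.
\end{remark}

Section \ref{s:background} contains the tools. One of them is the minimax argument of \cite{DEKS}, which reduces our task to finding, for each function $g$, one well-shaped curve on which $g$ has small integral. Section \ref{s:easy} proves the easy implications. In Section \ref{s:geodesics}, we take this curve to be a geodesic for a weight $\omega\ge g$ of $A_1$ type, and obtain Theorems \ref{main}(a) and \ref{mainp}. Such weights were used as conformal factors by David and Semmes \cite{DS}, and maximal functions were used as obstacles for curves by Eriksson-Bique \cite{EB}. Theorem \ref{main}(b) is proved in Section \ref{s:almost}. There we construct a weight whose geodesics can be steered around small obstacles at little cost, and we remove near self-intersections one scale at a time. Section \ref{s:example} contains the examples.

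\subsection{Basic notation}
Open and closed balls are written $B(x,r)$ and $\bar B(x,r)$. We write $\int_\gamma g$ for the arc length integral, and call it the \emph{$g$-length} of $\gamma$. Further, $\ell(\gamma)=\int_\gamma1$, $\ell(\gamma\cap E)=\int_\gamma\chi_E$, and $\gamma[x,y]$ is the subarc between $x$ and $y$. The infimum of the $\omega$-lengths of curves from $x$ to $y$ is $d_\omega(x,y)$. The letter $C$, and the constants implicit in $\lesssim$ and $\sim$, depend only on the constants in the hypotheses.

\section{Background on curves and weights}\label{s:background}

A complete doubling space is proper. If it satisfies \eqref{PI}, then it is bi-Lipschitz equivalent to a geodesic space, in which \eqref{PI} holds with $\lambda=1$; see \cite[Corollary 8.3.16, Lemma 8.3.18, Remark 9.1.19]{HKST}. If it satisfies \eqref{PI} with $p>1$, then it does so with some exponent $q\in[1,p)$, quantitatively \cite{KZ}.

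If $\omega\ge0$ is lower semicontinuous (lsc), then $\omega$-length is lsc under uniform convergence of uniformly Lipschitz curves. Hence, if also $\inf\omega>0$, the infimum $d_\omega(x,y)$ is attained by an arc whenever it is finite and $x\ne y$. We call such an arc an \emph{$\omega$-geodesic}.

The first lemma is the argument of \cite[Theorem 3.7]{DEKS}.

\begin{lemma}\label{minimax}
Let $\nu$ be a Radon measure on $X$, and let $\Gamma$ be a compact family of uniformly Lipschitz curves $[0,1]\to X$. Suppose that for every $0\le g\in C_c(X)$ with $\|g\|_{L^p(\nu)}\le1$ there is $\gamma\in\Gamma$ with $\int_\gamma g\le H$. Then there is a probability measure $\alpha$ on $\Gamma$ such that $\int\!\int_\gamma g\,d\alpha\le H\|g\|_{L^p(\nu)}$ for all Borel functions $g\ge0$.
\end{lemma}

\begin{proof}
The quantity $\int\!\int_\gamma g\,d\alpha$ is affine and lsc in $\alpha$, which ranges over a compact convex set. It is affine in $g$, and continuous for the supremum norm. The minimax theorem \cite{Si} gives one $\alpha$ which works for all $0\le g\in C_c(X)$. The inequality extends to lsc functions by monotone convergence, and then to Borel functions by the Vitali--Carath\'eodory theorem.
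\end{proof}

The second lemma is an $L^1$ version of Rubio de Francia's iteration \cite{RdF}.

\begin{lemma}\label{majorant}
Let $0<\epsilon\le1\le r_0$, and let $m$ be a measure on a separable metric space which is doubling for radii up to $10r_0$. Every lsc function $v\ge0$ has an lsc majorant $v^\sharp$ such that $\|v^\sharp\|_{L^1(m)}\le2\|v\|_{L^1(m)}$, $\sup v^\sharp\le2\sup v$, and
\begin{equation}\label{logA1}
\fint_Bv^\sharp\,dm\le K(r)\inf_Bv^\sharp,\qquad K(r):=C\log^{1+\epsilon}(e+1/r),
\end{equation}
for all balls $B$ of radius $r\le r_0$. Here $C\ge1$ depends on $\epsilon$, $r_0$ and the doubling constant.
\end{lemma}

\begin{proof}
Let $\calM_rv(x)$ be the supremum of the averages of $v$ over open balls of radius $r$ containing $x$. This function is lsc, and $\calM_rv(x)\lesssim\fint_{B(x,2r)}v\,dm$. So the operators $\calM_r$, $r\le r_0$, are uniformly bounded on $L^1(m)$. For small $c>0$, the operator
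\[T=c\sum_{n\ge0}(n+1)^{-1-\epsilon}\calM_{2^{-n}r_0}\]
therefore has norm at most $1/2$, both on $L^1(m)$ and for the supremum norm. Put $v^\sharp=\sum_{n\ge0}T^nv$. By subadditivity $Tv^\sharp\le v^\sharp$, which implies \eqref{logA1}.
\end{proof}

\begin{lemma}\label{ode}
Let $Q,S,w>0$. Let $\Phi$ be non-decreasing and absolutely continuous on $[u_0,u_1]$, with $\Phi(u_0)\ge2Sw$. Suppose that almost everywhere
\[\Phi\le S(\theta^{1/2}\Phi'+\theta^{-Q}w)\qquad\text{for all }0<\theta\le1.\]
Then $u_1-u_0\le4QS\,(2Sw/\Phi(u_0))^{1/(2Q)}$.
\end{lemma}

\begin{proof}
The choice $\theta=(2Sw/\Phi)^{1/Q}$ gives $1\le2S(2Sw/\Phi)^{1/(2Q)}\Phi'/\Phi$. Now integrate.
\end{proof}

\section{Pencils imply the Poincar\'e inequality}\label{s:easy}

The ``if'' parts of Theorems \ref{main} and \ref{mainp} are standard, and do not use the shape of the curves. Let $g$ be an upper gradient of $u$. Then $|u(s)-u(t)|$ is at most the left hand side of \eqref{pencil}. Splitting the right hand side into dyadic annuli about $s$ and $t$, we get
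\[|u(s)-u(t)|\lesssim d(s,t)\sum_{x\in\{s,t\}}\ \sup_{r\le Cd(s,t)}\Big(\fint_{B(x,r)}g^p\,d\mu\Big)^{1/p}.\]
In a doubling space, this pointwise inequality implies \eqref{PI}, by \cite[Theorem 8.1.7]{HKST}.

\section{From Poincar\'e to pencils of weighted geodesics}\label{s:geodesics}

\subsection{An initial reduction}\label{s:reduction}
Our statements are invariant under scaling and under bi-Lipschitz changes of metric. So we assume that $X$ is geodesic, that $d(s,t)=1$, and that \eqref{PI} holds with $\lambda=1$ and an exponent $q$. We take $q=1$ when the $1$-Poincar\'e inequality is assumed, and $1\le q<p$ otherwise. We call $s$ and $t$ the \emph{poles}, and set
\[\delta(y)=\dist(y,\{s,t\}),\qquad d\nu(y)=\frac{d\mu(y)}{\Theta(y,\delta(y))},\qquad\nu(\{s,t\})=0.\]
By doubling, the density of $\nu$ is at most a constant times the kernel in \eqref{pencil}, and it is comparable to a constant on each ball $B(x,\delta(x)/2)$. Moreover,
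\begin{equation}\label{nu}
\nu(B(x,r))\sim\min\{r,\diam X\},\qquad r\ge\delta(x)/4.
\end{equation}
The upper bound follows from $\nu(\{2^{-n-1}<\delta\le2^{-n}\})\lesssim2^{-n}$. For the lower bound, let $r\le\diam X$. A geodesic of length $r/3$ issuing from $x$ contains a point $y$ with $r/20\le\delta(y)\le5r$, and $\nu(B(y,r/40))\sim r$.

It follows that $\nu$ is doubling. Fix $Q\ge2$ such that
\[\nu(B(x,R))\lesssim(R/r)^Q\nu(B(x,r)),\qquad0<r\le R,\]
and such that the same holds for $\mu$.

The condition \eqref{regular} is preserved by uniform limits of uniformly Lipschitz curves. So are \eqref{almost} and the $L$-chord-arc condition, if they are read as bounds for the lengths of all subcurves; in that form they force the arc length parametrisation to be injective. By Lemma \ref{minimax}, the ``only if'' parts of Theorems \ref{main} and \ref{mainp} thus reduce to the following task.

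\smallskip
\emph{Given $0\le g\in C_c(X)$ with $\|g\|_{L^p(\nu)}\le1$, find one curve $\gamma$ from $s$ to $t$, of the required shape, such that $\ell(\gamma)+\int_\gamma g\lesssim1$.}

\subsection{A three-point inequality}
Let $\omega\ge0$ be a bounded Borel function, and write
\[h(x,r)=r\Big(\fint_{B(x,r)}\omega^q\,d\nu\Big)^{1/q}.\]

\begin{lemma}\label{pointwise}
If $d(x,y)\le\rho$, then $d_\omega(x,y)\lesssim J(x)+J(y)$. Here $J(x)=h(x,\rho)$ if $x$ is a pole, and $J(x)=\sum_{n\ge0}h(x,2^{-n}\rho)$ otherwise.
\end{lemma}

\begin{proof}
By doubling and \eqref{nu}, $J$ is increasing in $\rho$ up to a constant. So we may take $\rho=d(x,y)>0$. Let $\sigma$ be a geodesic from $x$ to $y$, and put
\[\varrho(z)=\dist(z,\{x,y,s,t\}),\quad B_z=B(z,\varrho(z)/2),\quad a(z)=\Big(\fint_{B_z}\omega^q\,d\nu\Big)^{1/q}.\]
The function $u=d_\omega(x,\cdot)$ is Lipschitz and has $\omega$ as an upper gradient. Let $\bar u(z)$ be its $\mu$-average over $B(z,\varrho(z)/10)$. If $z,z'\in\sigma$ and $d(z,z')\le\varrho(z)/20$, then the Poincar\'e inequality on $B_{z''}$ gives $|\bar u(z)-\bar u(z')|\lesssim\varrho(z)a(z'')$ for every $z''\in\sigma[z,z']$. Sum this over a Whitney partition of $\sigma\setminus\{x,y,s,t\}$. Since $u$ is continuous, we obtain $d_\omega(x,y)\lesssim\int_\sigma a$.

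By symmetry, it suffices to treat the half of $\sigma$ containing $x$. If $x$ is a pole, let $I$ be this half and let $r=\rho$. Otherwise, split the half into the pieces $I=\{z\in\sigma:r/4\le d(x,z)\le r/2\}$, where $r=2^{-n}\rho$. In both cases, for $z\in I$ with $\varrho(z)>0$, we have $B_z\subset B(x,r)$ and
\[\nu(B_z)/\varrho(z)\gtrsim\nu(B(x,r))/r.\]
Indeed, if $\varrho(z)\ge r/4$, this is doubling. If not, then $\varrho(z)=\delta(z)$, and both sides are comparable to $1$ by \eqref{nu}.

For fixed $w\in X$, the points $z\in\sigma$ with $w\in B_z$ satisfy $\varrho(z)\sim\varrho(w)$ and form a set of length $\lesssim\varrho(w)$. Fubini's theorem now gives $\int_Ia^q\lesssim r\fint_{B(x,r)}\omega^q\,d\nu$. By H\"older's inequality, $\int_Ia\lesssim h(x,r)$.
\end{proof}

Given $K\ge1$ and $\rho>0$, consider the condition
\begin{equation}\label{A1}
\Big(\fint_B\omega^q\,d\nu\Big)^{1/q}\le K\Big(\frac\rho r\Big)^{1/2}\inf_B\omega\quad\text{for all balls $B$ of radius }r\le4\rho.
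\end{equation}
Let $\omega^\circ$ equal $0$ at the poles, and $\omega$ elsewhere.

\begin{lemma}\label{threepoint}
Assume \eqref{A1}. Then, for $x,y\in\bar B(z,\rho)$ and $0<\theta\le1$,
\[d_\omega(x,y)\lesssim K\rho\big[\theta^{1/2}(\omega^\circ(x)+\omega^\circ(y))+\theta^{-Q}\omega(z)\big].\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{pointwise} with $2\rho$. For $r\le\theta\rho$, use $h(x,r)\le K(r\rho)^{1/2}\omega(x)$; such terms do not occur at a pole. For $\theta\rho<r\le2\rho$, the inclusion $B(x,r)\subset B(z,4\rho)$ gives $h(x,r)\lesssim Kr(\rho/r)^Q\omega(z)$. Sum the two geometric series.
\end{proof}

\subsection{The shape of a weighted geodesic}

\begin{prop}\label{shape}
Let $\omega\ge1$ be bounded and lsc, and let $\gamma$ be an $\omega$-geodesic from $s$ to $t$.
\begin{itemize}
\item[(a)] If \eqref{A1} holds, then $\ell(\gamma\cap B)\lesssim K\rho$ for every ball $B$ of radius $\rho/2$.
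\item[(b)] If \eqref{A1} holds for all $\rho>0$ with the same $K$, then $\gamma$ is $e^{CK}$-chord-arc.
\end{itemize}
\end{prop}

\begin{proof}
Parametrise $\gamma$ by arc length.

(a) Let $w=\inf_B\omega$, and pick $z\in B$ with $\omega(z)\le2w$. Then $B\subset B(z,\rho)$. Let $2l=\ell(\gamma\cap B)$, and let $\iota\colon(-l,l)\to\gamma^{-1}(B)$ be the increasing measure preserving map, defined almost everywhere. Since $\gamma$ is an $\omega$-geodesic,
\[2uw\le\Phi(u):=\int_{-u}^u\omega(\gamma(\iota(v)))\,dv\le d_\omega\big(\gamma(\iota(-u)),\gamma(\iota(u))\big).\]
By Lemma \ref{threepoint}, $\Phi$ satisfies the differential inequality of Lemma \ref{ode} with $S=CK\rho$. If $l>S$, then $\Phi(S)\ge2Sw$, and that lemma gives $l-S\le4QS$.

(b) Extend $\gamma$ to $\R$ by the constant values $s$ and $t$. Let $0\le a<b\le\ell(\gamma)$ and $r=d(\gamma(a),\gamma(b))>0$. For $0\le u\le b-a$, put
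\[x_u=\gamma(a-u),\quad y_u=\gamma(b+u),\quad z_u=\gamma(a+u),\quad\Phi(u)=d_\omega(x_u,y_u).\]
Then $\Phi'(u)=\omega^\circ(x_u)+\omega^\circ(y_u)$ almost everywhere, and $\int_0^{b-a}\omega(z_u)\,du=\Phi(0)$. If $u\ge r$, then $x_u,y_u\in\bar B(z_u,3u)$. Apply Lemma \ref{threepoint} with $\theta=(\Phi(0)/\Phi(u))^{1/Q}$, and divide by $u\Phi(u)$:
\[\frac1u\lesssim K\Big[\Big(\frac{\Phi(0)}{\Phi(u)}\Big)^{1/(2Q)}\frac{\Phi'(u)}{\Phi(u)}+\frac{\omega(z_u)}{\Phi(0)}\Big].\]
Integration over $[r,b-a]$ gives $\log((b-a)/r)\lesssim K(2Q+1)$.
\end{proof}

\subsection{Proof of Theorems \ref{main}(a) and \ref{mainp}}
Let $g$ be as in Section \ref{s:reduction}.

If $p=1$, put $\omega=1+g^\sharp$, using Lemma \ref{majorant} with $m=\nu$ and $r_0=8$. For $\rho\le2$, condition \eqref{A1} holds with $K\sim\log^{1+\epsilon}(e+1/\rho)$.

If $p>1$, let $\calM$ be the uncentred maximal operator of $\nu$. Let $A$ be twice its norm on $L^{p/q}(\nu)$, and put
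\[\omega=\Big(1+\sum_{n\ge0}A^{-n}\calM^n(g^q)\Big)^{1/q}.\]
Then $\calM(\omega^q)\le A\omega^q$, so \eqref{A1} holds for all $\rho$ with $K=2A^{1/q}$. If $q=1$ and $p\le2$, Marcinkiewicz interpolation gives $K\lesssim1/(p-1)$.

In both cases $\omega$ is bounded and lsc, $\omega\ge\max\{1,g\}$, and $\int_{B(s,2)}\omega^q\,d\nu\lesssim1$. Lemma \ref{pointwise} gives $d_\omega(s,t)\lesssim h(s,1)+h(t,1)\lesssim1$. Hence an $\omega$-geodesic $\gamma$ from $s$ to $t$ satisfies $\ell(\gamma)+\int_\gamma g\lesssim1$, with a constant independent of $p$ when $q=1$. It has the required shape by Proposition \ref{shape}; for $r>1$, \eqref{regular} follows from $\ell(\gamma)\lesssim1$. \qed

\section{From $1$-Poincar\'e to almost chord-arc pencils}\label{s:almost}

We now prove Theorem \ref{main}(b). We keep the notation of Section \ref{s:reduction}, with $p=q=1$, and fix $g$ as there.

\subsection{The quasihyperbolic metric}
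By the theorem of \cite{DEKS,FO}, or by part (a), $X$ admits $1$-pencils with some constant $C_0$. Put $b=8C_0$ and $\Lambda=10^4b$. Let $\sigma$ be a geodesic from $s$ to $t$, and let $Y$ be the component of $X\setminus\{s,t\}$ containing its interior. Give $Y$ the length metric $k$ with density $\Lambda/\delta$, and the measure $dm=d\nu/\delta$. \emph{Until Section \ref{s:limit}, balls, distances, lengths and averages refer to $k$ and $m$.}

The space $Y$ is proper and geodesic, and $\log\delta$ is $1/\Lambda$-Lipschitz. On $B(z,1000b)$, the metrics $k$ and $\Lambda d/\delta(z)$ agree up to a factor $2$, and $m$ is comparable to a multiple of $\mu$. Thus $m(B(z,1))\sim1$, and
\begin{equation}\label{volume}
(r/R)^Q\lesssim\frac{m(B(z,r))}{m(B(z,R))}\lesssim(r/R)^D,\qquad0<r\le R\le1000b.
\end{equation}

A \emph{line} is a unit speed curve $\R\to Y$ which tends in $X$ to $s$ at $-\infty$, and to $t$ at $+\infty$. We parametrise $\sigma$ as a line, with $\delta(\sigma(u))=e^{-|u|/\Lambda}/2$. It is then an isometric embedding, because any curve between its two halves meets $\{\delta\ge1/2\}$. For a line $\gamma$ and a weight $w$, let $F(\gamma,w;z,\rho)$ be the $w$-length of $\gamma$ between its first and last visits to $\bar B(z,\rho)$. If there is no visit, $F=0$.

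Let $v\mapsto v^\sharp$ and $K(r)=C\log^2(e+1/r)$ be given by Lemma \ref{majorant}, with $\epsilon=1$ and $r_0=10b$. Let $\calW$ be the set of integrable lsc functions $\omega\colon Y\to(0,\infty]$ such that $\fint_B\omega\le K(r)\inf_B\omega$ for all balls of radius $r\le10b$.

We need two properties of $\omega\in\calW$. First, if $\rho\le1$ and $0<\theta\le1$, then any $x,y\in\bar B(z,\rho)$ are joined by a curve $\beta$ with
\begin{equation}\label{connect}
\ell(\beta)\le b\rho,\qquad\int_\beta\omega\lesssim K(\rho)\rho\big[\theta^{1/2}(\omega(x)+\omega(y))+\theta^{-Q}\omega(z)\big].
\end{equation}
Indeed, the $1$-pencil from $x$ to $y$ contains a curve of length at most $b\rho$ and of $\omega$-length
\[\lesssim\sum_{r=2^{1-n}b\rho,\ n\ge0}r\Big(\fint_{B(x,r)}\omega+\fint_{B(y,r)}\omega\Big),\]
and this sum is estimated as in Lemma \ref{threepoint}. Second,
\begin{equation}\label{growth}
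\fint_{B(y,r)}\omega\lesssim K(r)\Big(1+\frac{k(x,y)}r\Big)^Qe^{Ck(x,y)}\omega(x),\qquad x,y\in Y,\ r\le1.
\end{equation}
If $k(x,y)\le1$, this follows by enlarging $B(y,r)$ to $B(x,k(x,y)+r)$. Otherwise, enlarge it to $B(y,1)$ and use a chain of unit balls from $y$ to $x$.

\subsection{Scales, and a stable weight}
Fix $N\ge6Q+10$ with $N(D-1)\ge4Q+3$. Starting from a small number $\tau_1>0$, define for $j\ge1$
\[K_j=K(\tau_j),\qquad R_j=K_j^{-N}\tau_j,\qquad r_j=K_j^{-N^2}R_j,\qquad\tau_{j+1}=K_j^{-N}r_j.\]
By choosing $\tau_1$ small, depending only on the data, we arrange that $K_{j+1}\le2K_j$ for all $j$, and that $\sum_j1/K_j$ is as small as we wish. Until Section \ref{s:limit}, implicit constants do not depend on $\tau_1$. They can therefore be absorbed by one factor of $K_j$.

For an lsc weight $\omega$, let $d^j_\omega(x,y)$ be the least $\omega$-length of a curve from $x$ to $y$ of length at most $2bR_j$. By the Arzel\`a--Ascoli theorem, the minimum is attained and is lsc in $(x,y)$. Define
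\[\Psi(\omega)=\sum_{j\ge1}\frac1{K_j^3R_j}\int_Y\fint_{B(x,2R_j)}d^j_\omega(x,y)\,dm(y)\,dm(x).\]
For $\omega\in\calW$, \eqref{connect} bounds the integrand by $CK_jR_j(\omega(x)+\omega(y))$. Hence $\Psi(\omega)\le\|\omega\|_1/2$.

The next lemma gives a weight for which an obstacle of small mass lengthens few distances. It is modelled on the equilibrium metrics of congested transport \cite{CJS}, and its proof is an ordering argument in the style of \cite{BB}.

\begin{lemma}\label{stable}
There is $\omega\in\calW$ with $\omega\ge\delta\cdot(g+\chi_{\{\delta<1\}})$ and $\|\omega\|_1\lesssim1$, such that
\[\Psi(\omega+v)-\Psi(\omega)\le2\|v\|_1\qquad\text{for all lsc }v\ge0.\]
\end{lemma}

\begin{proof}
Let $\omega^0=(\delta\cdot(g+\chi_{\{\delta<1\}}))^\sharp$. It is positive, by \eqref{logA1} and the connectedness of $Y$. So $\omega^0\in\calW$, and $\|\omega^0\|_1\lesssim1$. Put $E(\omega)=\Psi(\omega)-\|\omega\|_1$. For $\omega,\omega'\in\calW$, write $\omega\preceq\omega'$ if $\omega\le\omega'$ and $E(\omega)\le E(\omega')$. If $\omega^0\preceq\omega'$, then $-\|\omega^0\|_1\le E(\omega')\le-\|\omega'\|_1/2$, so $\|\omega'\|_1\le2\|\omega^0\|_1$.

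Choose inductively $\omega^{n+1}\succeq\omega^n$ whose norm is within $2^{-n}$ of $\sup\{\|\omega'\|_1:\omega'\succeq\omega^n\}$. Let $\omega=\sup_n\omega^n\in\calW$. Since $\Psi$ is monotone and the norms converge, $\omega\succeq\omega^n$ for all $n$. Consequently, $\omega'\succeq\omega$ implies $\|\omega'\|_1=\|\omega\|_1$.

Suppose that the conclusion fails for some $v$. Then $v\not\equiv0$, so $0<\|v^\sharp\|_1\le2\|v\|_1<\infty$. It follows that $\omega+v^\sharp\succeq\omega$, which is a contradiction.
\end{proof}

We fix this weight $\omega$.

\subsection{The inductive construction}
For $l\in\Z$, choose $z_l\in B(\sigma(l/3),1/3)$ at which $\omega$ is at most its average over that ball. Join consecutive points by \eqref{connect}, with $\rho=\theta=1$. This gives a line $\gamma_0$ within bounded distance of $\sigma$, with $\int_{\gamma_0}\omega\lesssim\|\omega\|_1\lesssim1$. Between two visits to $\bar B(z,\rho)$, it runs through $\lesssim1+\rho$ pieces, all within distance $C(1+\rho)$ of $z$. So, by \eqref{growth}, there is $A\sim1$ such that
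\begin{equation}\label{start}
F(\gamma_0,\omega;z,\rho)\le A\omega(z)e^{A\rho},\qquad z\in Y,\ \rho>0.
\end{equation}
Put $R_0=1/A$ and $\omega_0=\omega$. For small $\tau_1$, we have $R_{j-1}\ge K_j^N\tau_j$ for all $j\ge1$. Once $\gamma_{j-1}$ is known, we set
\[\omega_j=\omega_{j-1}\exp\big(\dist(\cdot,\gamma_{j-1})/\tau_j\big).\]
We abbreviate $F_j(z,\rho)=F(\gamma_j,\omega_j;z,\rho)$.

\begin{prop}\label{induction}
There are lines $\gamma_j$, $j\ge1$, with the following properties.
\begin{itemize}
\item[(L1)] $\gamma_j$ lies within distance $2K_j\tau_j$ of $\gamma_{j-1}$, and $\int_{\gamma_j}\omega_j\le(1+1/K_j)\int_{\gamma_{j-1}}\omega_{j-1}$.
\item[(L2)] $\gamma_j$ is a concatenation of curves $\beta_i$, $i\in\Z$, of length at most $2bR_j$, such that $\dist(\beta_l,\beta_i)\ge r_j$ whenever $|i-l|\ge2$.
\item[(L3)] $F_j(z,\rho)\lesssim K_j^{2Q+1}R_j\omega_j(z)e^{\rho/R_j}$ for all $z$ and $\rho$.
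\item[(L4)] Let $z\in Y$, $H>0$ and $L\ge R_{j-1}$. If $F_{j-1}(z,\rho)\le He^{\rho/L}$ for all $\rho$, then $F_j(z,\rho)\le(1+C/K_j)He^{\rho/L}$ for all $\rho$.
\end{itemize}
\end{prop}

We may assume that $\prod_j(1+C/K_j)\le2$ and $\sum_j2K_j\tau_j\le1$. Suppose that the lines up to $\gamma_{j-1}$ have been found. Then $\gamma_{j-1}$ lies within bounded distance of $\sigma$, and $F_{j-1}(z,\rho)\le2A\omega(z)e^{A\rho}$. In the next two subsections we construct $\gamma_j$. We write $K,\tau,R,r$ for $K_j,\tau_j,R_j,r_j$, and note that $K(\rho)\le2K$ for $\rho\ge r$.

\subsection{Passing to a geodesic}
Write $\omega_j=\omega e^\psi$. The function $\psi$ is the sum of $\dist(\cdot,\gamma_{j-1})/\tau$ and a $1/(4\tau)$-Lipschitz function. In particular, \eqref{connect} also holds for $\omega_j$ when $\rho\le3\tau$.

We have $\omega\ge\delta$ near $\sigma$, so \eqref{growth} gives $\omega\gtrsim e^{-C\dist(\cdot,\sigma)}\delta$. Hence $\inf_Y\omega_j/\delta>0$. Minimising in the proper space $(Y\cup\{s,t\},d)$, we find a line $\xi$ of least $\omega_j$-length. Since $\omega_j=\omega_{j-1}$ on $\gamma_{j-1}$,
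\begin{equation}\label{total}
\int_\xi\omega_j\le\int_{\gamma_{j-1}}\omega_{j-1}<\infty.
\end{equation}

Let $\zeta=K^{6Q+3}\tau$. We claim that for each $x\in Y$ there are a subcurve $I$ of $\gamma_{j-1}$, contained in $\bar B(x,\dist(x,\gamma_{j-1})+\tau)$, and a point $x^*\in I$, such that
\begin{equation}\label{return}
d_{\omega_j}(x,x^*)\le\zeta\omega_j(x)+\frac1{2K}\int_I\omega_{j-1}.
\end{equation}
To see this, take points $x=y_0,\ldots,y_n\in\gamma_{j-1}$ on a shortest path from $x$ to $\gamma_{j-1}$. The steps have length $\tau$, except that the last may be shorter. Let $z_0=x$. For $l\ge1$, choose $z_l\in B(y_l,\tau)$ at which $\omega$ is at most its average over that ball. Then $\psi(z_l)\le\psi(x)-3l/4+C$. So \eqref{growth} gives $\omega_j(z_l)\lesssim Ke^{-l/2}\omega_j(x)$, and \eqref{connect} with $\theta=1$ gives $d_{\omega_j}(x,z_n)\lesssim K^2\tau\omega_j(x)$.

Let $I$ start at $y_n$ and have length $\tau$. Pick $x^*\in I$ with $\tau\omega_j(x^*)\le\int_I\omega_{j-1}$. By \eqref{connect} with $z=z_n$ and $\theta=K^{-6}$,
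\[d_{\omega_j}(z_n,x^*)\lesssim K^{-2}\int_I\omega_{j-1}+K^{6Q+2}\tau\omega_j(x).\]
This proves \eqref{return}.

Now let $a\le a'$ be such that $\xi(a)$ and $\xi(a')$ lie in $\bar B(z,\rho)$, and within distance $\Delta$ of $\gamma_{j-1}$. Let $\Phi(u)$ be the $\omega_j$-length of $\xi|_{[a-u,a'+u]}$. Compare this subcurve with the curve which joins its endpoints to $\gamma_{j-1}$ as in \eqref{return}, and follows $\gamma_{j-1}$ in between. For almost every $u>0$, we get
\[\Phi(u)\le\zeta\Phi'(u)+(1+1/K)F_{j-1}(z,\rho+\Delta+\tau+2u).\]
Multiply by $e^{-u/\zeta}$ and integrate over $(0,\infty)$, recalling that $\Phi$ is bounded. Under the hypothesis of (L4), the result is
\begin{equation}\label{transfer}
\Phi(0)\le\frac{1+1/K}{1-2\zeta/L}\,He^{(\rho+\Delta+\tau)/L}.
\end{equation}

We first use \eqref{transfer} with $a$ arbitrary, $a'=a+\tau$, $\rho=\tau$, $H=2A\omega(z)$ and $L=R_0$. Here $z\in\xi([a,a'])$ is chosen with $\tau\omega_j(z)\le\Phi(0)$. Writing $\Delta_0=\dist(\xi(a),\gamma_{j-1})$, we find
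\[\tau e^{\Delta_0/\tau}\omega(z)\lesssim\omega(z)e^{A\Delta_0}.\]
Thus $\Delta_0\lesssim\tau\log(1/\tau)$, and so
\begin{equation}\label{tube}
\xi\text{ lies within distance }K\tau\text{ of }\gamma_{j-1}.
\end{equation}
We may therefore always take $\Delta=K\tau$ in \eqref{transfer}. Since $L\ge K^N\tau$, the hypothesis of (L4) implies
\begin{equation}\label{transfer2}
F(\xi,\omega_j;z,\rho)\le(1+C/K)He^{\rho/L},\qquad\rho>0.
\end{equation}

Next, let $R\le\rho\le\tau$, and let $a,a'$ be the first and last visits of $\xi$ to $\bar B(z,\rho)$. By \eqref{connect}, $\Phi$ satisfies the differential inequality of Lemma \ref{ode} on $[0,\rho]$, with $S=CK\rho$ and $w=\omega_j(z)$. Hence
\begin{equation}\label{local}
F(\xi,\omega_j;z,\rho)\lesssim K^{2Q+1}\rho\,\omega_j(z),\qquad R\le\rho\le\tau.
\end{equation}
For $\rho\ge\tau$, we have $F(\xi,\omega_j;z,\rho)\lesssim\omega(z)e^{A\rho}$ by \eqref{transfer2}. Also $e^{A\rho}\le Re^{\rho/R}$, because $\rho/R\ge K^N$. Altogether,
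\begin{equation}\label{local2}
F(\xi,\omega_j;z,\rho)\lesssim K^{2Q+1}R\,\omega_j(z)e^{\rho/R},\qquad\rho>0.
\end{equation}

\subsection{Separating the pieces}
Put
\[\eta=K^{-N/2},\qquad P=K^{2Q+2},\qquad M=K^{2NQ+N}.\]
For $i\in\Z$, choose $u_i\in[iR,(i+\frac12)R]$ at which $\omega\circ\xi$ is at most its average over that interval. Let $x_i=\xi(u_i)$ and $\xi_i=\xi|_{[u_i,u_{i+1}]}$, and set
\[c_i=\int_{\xi_i}\omega,\qquad U_i=B(x_i,20bR),\qquad w_i=R\inf_{U_i}\omega,\qquad B_i=B(x_i,K^{-N}R).\]
The oscillation of $\psi$ on $U_i$ is at most $\eta$. So, by \eqref{local}, the $\omega$-length of $\xi$ inside $U_i$ is at most $Pw_i$. Say that $l$ is \emph{near} $i$ if $k(x_l,x_i)\le10bR$. Then
\begin{equation}\label{near}
\sum_{l\text{ near }i}c_l\le Pw_i,\quad\text{and}\quad c_l\ge w_i/2,\ \ R\omega(x_l)\le2Pw_i\ \text{ for $l$ near $i$}.
\end{equation}

Call $y\in B_l$ \emph{good} if $\omega(y)\le8K\omega(x_l)$. By Chebyshev's inequality, at least three quarters of $B_l$ is good. If $l$ is near $i$ and $y\in B_l$ is good, then \eqref{connect} joins $x_l$ to $y$ by a curve of length at most $bK^{-N}R$, and of $\omega$-length at most $CK^{2-N}Pw_i\le\eta w_i$. In particular,
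\begin{equation}\label{goodpair}
d^j_\omega(y,y')\le c_i+2\eta w_i\qquad\text{for good }y\in B_i,\ y'\in B_{i+1}.
\end{equation}

Fix $n\ge1$. For $i\ge-n$, we will choose good points $y_i\in B_i$ with $k(y_i,y_{i+1})\ge r$, and curves $\beta_i$ from $y_i$ to $y_{i+1}$, such that
\begin{equation}\label{beta}
\ell(\beta_i)\le2bR,\qquad\int_{\beta_i}(\omega+v_i)\le(1+6\eta)c_i.
\end{equation}
Here $v_i$ is the lsc obstacle created by the earlier curves:
\[v_i(y)=\frac Mr\sum_{\substack{-n\le l\le i-2\\ l\text{ near }i}}\ \int_{\beta_l}\omega\chi_{B(y,3r)}.\]
The choices are made in the order $\ldots,y_{i-1},\beta_{i-2},y_i,\beta_{i-1},\ldots$. Thus $v_i$ is known when $y_i$ is chosen.

By \eqref{volume}, \eqref{near}, and \eqref{beta} for the earlier curves,
\[R\|v_i\|_1\lesssim MP(r/R)^{D-1}m(B(x_i,R))\,w_i.\]
Let $e_i=d^j_{\omega+v_i}-d^j_\omega\ge0$. Keep only the $j$th term in Lemma \ref{stable}, and restrict it to $B_i\times B_{i+1}$. By the choice of $N$,
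\[\fint_{B_i}\fint_{B_{i+1}}e_i\lesssim K^{3+2NQ}MP\,K^{-N^2(D-1)}w_i\le K^{-N}w_i.\]
This is the step which requires $D>1$. In particular, the double average is at most $\eta w_i/16$. Call $y\in B_i$ \emph{free} if $e_i(y,y')\le\eta w_i$ for at least three quarters of the points $y'\in B_{i+1}$. Then at least three quarters of $B_i$ is free.

Choose $y_i$ good and free. If $i>-n$, require also that $e_{i-1}(y_{i-1},y_i)\le\eta w_{i-1}$ and $k(y_{i-1},y_i)\ge r$. Since $y_{i-1}$ is free, these four conditions exclude at most a proportion $\frac34+C(K^Nr/R)^D<1$ of $B_i$. Let $\beta_{i-1}$ realise $d^j_{\omega+v_{i-1}}(y_{i-1},y_i)$. It satisfies \eqref{beta}, by \eqref{near} and \eqref{goodpair}.

\begin{lemma}
If $-n\le l\le i-2$, then $\dist(\beta_l,\beta_i)\ge r$.
\end{lemma}

\begin{proof}
Suppose not. Then $l$ is near $i$. There are subcurves $I$ of $\beta_l$ and $I'$ of $\beta_i$, both of length $r$, such that each point of $I$ is at distance less than $3r$ from each point of $I'$. Thus $v_i\ge(M/r)\int_I\omega$ on $I'$, and \eqref{beta} gives
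\[M\int_I\omega+\int_{I'}\omega\le2Pw_i.\]
Pick $z\in I$ with $r\omega(z)\le2Pw_i/M$, and $z'\in I'$ with $r\omega(z')\le2Pw_i$. By \eqref{connect} with $\theta=K^{-2N}$, they are joined by a curve of length at most $3br$, and of $\omega$-length at most $CK^{1-N}Pw_i\le\eta w_i$.

Now travel from $x_l$ to $y_l$, along $\beta_l$ to $z$, across to $z'$, along $\beta_i$ to $y_{i+1}$, and on to $x_{i+1}$. This curve lies in $U_i$. The part of $\xi$ from $x_l$ to $x_{i+1}$ contains the three distinct pieces $\xi_l,\xi_{i-1},\xi_i$, which also lie in $U_i$. Since $\xi$ minimises $\omega_j$-length,
\[c_l+c_{i-1}+c_i\le e^\eta\big[(1+6\eta)(c_l+c_i)+3\eta w_i\big].\]
By \eqref{near}, this gives $w_i/2\le c_{i-1}\lesssim\eta Pw_i$. That is impossible, because $\eta P\le K^{-1}$.
\end{proof}

Let $n\to\infty$, and pass to a subsequence along which every $\beta_i$ converges. The limit curves have length at most $2bR$ and $\omega$-length at most $(1+6\eta)c_i$. They satisfy the separation in (L2), and they concatenate to a line $\gamma_j$. Since $\beta_i$ and $\xi_i$ lie in $U_i$, we have $\int_{\beta_i}\omega_j\le(1+1/K)\int_{\xi_i}\omega_j$. Moreover, $\beta_i$ lies within $3bR$ of both $x_i$ and $x_{i+1}$. Therefore
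\[F_j(z,\rho)\le(1+1/K)F(\xi,\omega_j;z,\rho+3bR).\]
Now (L1) follows from \eqref{total} and \eqref{tube}, (L3) from \eqref{local2}, and (L4) from \eqref{transfer2}. This proves Proposition \ref{induction}.

\subsection{Passing to the limit}\label{s:limit}
The later lines stay in a thin tube around $\gamma_j$. The following lemma prevents them from running far backwards inside it.

\begin{lemma}\label{cells}
Let $\gamma$ be a line of finite $w$-length, where $w>0$ is lsc, and suppose that $F(\gamma,w;z,\rho)\le Hw(z)$ for all $z\in Y$. Suppose that $\gamma$ is covered by closed sets $C_i\subset Y$, $i\in\Z$, of $k$-diameter at most $\rho$. Assume that they tend to $s$ as $i\to-\infty$ and to $t$ as $i\to\infty$, and that $C_i$ and $C_l$ are at $k$-distance at least $r$ if $|i-l|\ge2$.

Then a subcurve of $\gamma$ from $C_i$ to $C_{i'}$ meets only sets $C_l$ with $i-1-H/r\le l\le i'+1+H/r$. Its $k$-length in each of them is at most $H$.
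\end{lemma}

\begin{proof}
A subcurve passing from a set of index below $l$ to one of index above $l$, or conversely, contains a portion of length at least $r$ which lies in $C_l$ and in no other set. In particular, $w_l:=\inf_{C_l}w\in(0,\infty)$. The $w$-length of $\gamma$ between two visits to $C_l$ is at most $Hw_l$. This gives the last assertion.

Suppose that $\gamma$ visits $C_{a+n}$ and later $C_a$, where $n\ge2$. For each $l$ with $a<l<a+n$, it visits $C_l$ both before and after this backward passage, since it runs from $s$ to $t$. So the $w$-length of the passage is at most $H\min_lw_l$. It is also at least $r\sum_lw_l$. Hence $n-1\le H/r$, which gives the first assertion.
\end{proof}

Let $\gamma'$ be a subcurve of $\gamma_n$ with endpoints $x,y$. Write $\ell_k$ and $\ell_d$ for length in the two metrics. We apply Lemma \ref{cells} twice.

First, all the lines $\gamma_n$ lie within some $k$-distance $T\sim1$ of $\sigma$. Let $C_i$ be the closed $T$-neighbourhood of $\sigma([3Ti,3T(i+1)])$, and let $w=\omega$. By \eqref{start} and (L4), the lemma applies with $H\sim r\sim1$. Hence $\ell_k(\gamma')\lesssim1+k(x,y)$. Also, if $x\in C_i$ and $y\in C_{i'}$, then
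\begin{equation}\label{coarse}
\ell_d(\gamma')\lesssim\sum_{i-C\le l\le i'+C}\delta(\sigma(3Tl))\lesssim\delta(x)+\delta(y)+d(x,y).
\end{equation}
In the last step we used that $\sigma$ is a $d$-geodesic, that $d(x,\sigma(3Ti))\lesssim\delta(x)$, and the same bound for $y$. Since $\delta\lesssim1$ on $\gamma_n$, it follows that $\ell_d(\gamma_n)\lesssim1$.

Second, let $1\le j\le n$. Since $\sum_{l>j}2K_l\tau_l\le r_j/3$, the line $\gamma_n$ is covered by the closed $r_j/3$-neighbourhoods $C_i$ of the pieces $\beta_i$ of $\gamma_j$. Take $w=\omega_j\le\omega_n$. By (L2)--(L4), the lemma applies with $\rho=3bR_j$, $r=r_j/3$ and $H\sim K_j^{2Q+1}R_j$. If $k(x,y)<r_j/3$, then $x$ and $y$ lie in equal or consecutive sets, and so
\begin{equation}\label{fine}
\ell_k(\gamma')\lesssim H^2/r_j\lesssim K_j^{\kappa/2}r_{j+1}.
\end{equation}
Here $\kappa$ depends only on $N$ and $Q$.

If $k(x,y)\ge r_1/3$, then $d(x,y)\gtrsim\delta(x)+\delta(y)$, and \eqref{coarse} gives $\ell_d(\gamma')\lesssim d(x,y)$. Otherwise $\ell_k(\gamma')\lesssim1$, so $\ell_d(\gamma')\sim\delta(x)\ell_k(\gamma')$ and $d(x,y)\sim\delta(x)k(x,y)$. If $r_{j+1}/3\le k(x,y)<r_j/3$ for some $j\le n$, we use \eqref{fine} and $K_j\lesssim\log^2(e+1/d(x,y))$. If $k(x,y)<r_{n+1}/3$, we use \eqref{fine} with $j=n$. In all cases,
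\[\ell_d(\gamma')\lesssim d(x,y)\log^\kappa\big(e+1/d(x,y)\big)+K_n^{\kappa/2}r_{n+1}.\]
The last term tends to zero as $n\to\infty$.

Parametrise $\gamma_n$ on $[0,1]$ with constant $d$-speed. A subsequence converges uniformly in $X$ to a curve $\gamma$ from $s$ to $t$. By lower semicontinuity, $\gamma$ satisfies \eqref{almost} and $\ell_d(\gamma)\lesssim1$. Finally, $\delta g\le\omega_n$, so the $g$-length of $\gamma_n$ in $X$ is at most its $\omega_n$-length in $Y$. The latter is $\lesssim1$ by (L1). Hence $\int_\gamma g\lesssim1$. This completes the task of Section \ref{s:reduction}, and the proof of Theorem \ref{main}. \qed

\section{Spaces without chord-arc pencils}\label{s:example}

We prove Theorem \ref{sharp}. Let $r_0=1$ and $0<r_{n+1}\le r_n/4$. For each $n\ge0$, attach to the interval $[-1,1]$ an arc $J_n$ of length $r_n$ with endpoints $\pm r_{n+1}$. Let $X$ be the resulting compact space with its path metric, and write $|y|=d(y,0)$. Note that $r_{n+1}\le|y|<r_n$ on $J_n$. Let $W=2^{-n}$ on $(r_{n+1},r_n]$, let $W=1$ on $(1,\infty)$, and let $W(0)=0$. Define
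\[d\mu(y)=W(|y|)\,d\calH^1(y).\]

The function $W$ is non-decreasing, and $W(2u)\le2W(u)$. The map $y\mapsto|y|$ has unit speed almost everywhere and is at most four-to-one. Hence, for $r\le1$, we have $r\le\calH^1(B(x,r))\le8r$ and $\calH^1(\{|y|\le r/8\})\le r/2$. It follows that
\[\Theta(x,r)\sim W(|x|+r),\qquad0<r\le2.\]
So $\mu$ is doubling and satisfies \eqref{lowerdim} with $D=1$, with absolute constants.

Next we find $1$-pencils. Let $s\ne t$ and $|s|\le|t|$. We have $\Theta(s,d(s,y))\lesssim W(|s|)+W(|y|)$. So a single arc from $s$ to $t$ is a $1$-pencil, provided that its length is $\lesssim d(s,t)$ and that $W(|y|)\gtrsim W(|s|)$ along it. If $s=0$ or $d(s,t)\le|s|/2$, a geodesic has these properties.

Otherwise, let $r_{n+1}<|s|\le r_n$. Move from $s$ and from $t$ towards $0$ until reaching $\{\pm r_{n+1}\}$. If the two points reached are different, connect them by
\[[-r_{n+1},-r_{n+2}]\cup J_{n+1}\cup[r_{n+2},r_{n+1}].\]
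The resulting curve has length at most $|s|+|t|+3r_{n+1}\lesssim d(s,t)$, and $W(|y|)\ge W(|s|)/4$ on it. It contains the desired arc. By Section \ref{s:easy}, $X$ satisfies \eqref{PI} with $p=1$ and absolute constants.

Now take $s=-1$ and $t=1$. An arc from $s$ to $t$ either equals $[-1,1]$ or contains some $J_n$. Suppose that the single arc $[-1,1]$ is a $p$-pencil. Testing \eqref{pencil} with the characteristic function of $[r_{n+1},r_n]$, $n\ge1$, gives $r_n\lesssim C_0(2^{-n}r_n)^{1/p}$. Thus
\begin{equation}\label{necessary}
\sup_n2^nr_n^{p-1}<\infty.
\end{equation}

For (a), choose the sequence so that $\Xi(2r_{n+1})<r_n/2$. The endpoints of $J_n$ are at distance $2r_{n+1}$, while $\diam J_n\ge r_n/2$. So $[-1,1]$ is the only admissible arc. But \eqref{necessary} fails for $p=1$.

For (b), let $r_n=a^{-n}$, where $a=2^{1/(p-1)-1}\ge4$. An arc containing some $J_n$ is not $L$-chord-arc for any $L<a/2$. So again $[-1,1]$ is the only admissible arc. But $a^{p-1}<2$, so \eqref{necessary} fails. \qed

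\end{document}
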